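\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\stack}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\title[Block-Toeplitz Matrices and Cylindrical Networks]{A Short Proof That Totally Nonnegative Block-Toeplitz Matrices Come from Cylindrical Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Angarone's theorem that a totally nonnegative block-Toeplitz matrix with finite diagonal support is the weight matrix of a cylindrical network. We ask which rows can be placed on top of the matrix without creating a negative minor. The answer encodes all of the blocks in one finite totally nonnegative matrix, and a planar network for that matrix rolls up into the required cylinder. The only tools are Whitney's reduction for finite matrices, which we prove, and the Bolzano-Weierstrass theorem.
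\end{abstract}

\maketitle

\section{Introduction}

A real matrix, finite or infinite, is \textit{totally nonnegative} (TN) when it has no negative minor. Given real $n\times m$ matrices $A_0,A_1,\ldots$, form the \textit{$(n,m)$-periodic block-Toeplitz matrix}
\[
T(A_0,A_1,\ldots)=\begin{bmatrix}
A_0&A_1&A_2&\cdots\\
0&A_0&A_1&\cdots\\
0&0&A_0&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{bmatrix}.
\]
It has \textit{finite diagonal support} if there is a $d\geq1$ with $A_j=0$ for all $j>d$, and we then write it as $T(A_0,\ldots,A_d)$.

Such matrices count paths on a cylinder. Draw a finite, acyclic, edge-weighted digraph on a cylinder without crossings, with $n$ sources at one end and $m$ sinks at the other. The \textit{weight matrix} of this \textit{cylindrical network} is the block-Toeplitz matrix whose block $A_j$ records the weights of the source-to-sink paths that wind $j$ times. We give a new proof of the following result.

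\begin{thm}[Angarone \cite{angarone}]\label{thm:main}
Let $M$ be an $(n,m)$-periodic block-Toeplitz matrix with finite diagonal support. If $M$ is TN, then some cylindrical network with $n$ sources, $m$ sinks, and nonnegative edge weights has weight matrix $M$.
\end{thm}

The analogue for finite matrices and planar networks is due to Brenti \cite{brenti}. Lam and Pylyavskyy \cite{lam-pylyavskyy} proved the case in which $n=m$ and $\det\sum_jA_jt^j$ is a nonzero monomial. Earlier factorization theorems for infinite banded TN matrices appear in \cite{deboor-pinkus,dms}.

The proof in \cite{angarone} removes the entries of $M$ by periodic row and column operations. Most of the work lies in showing that these operations preserve total nonnegativity, which is done by a case analysis of the Temperley-Lieb immanants of Rhoades and Skandera \cite{rhoades-skandera}. When $n=m$ the elimination can stall, as it does for $T(1,2,1)$, and at that point the proof appeals to the factorization theory of \cite{lam-pylyavskyy}.

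We perform no elimination on $M$, and we treat square, rectangular, and singular blocks alike. The idea is that $M$ is a shifted copy of itself with one block row placed on top. We find finitely many rows which generate everything of width $dm$ that can be placed on top of $M$. Stacking these generators on $M$ and shifting by one block gives rows that can again be written in terms of the generators. The coefficients, together with the block column removed by the shift, form a finite TN matrix. It is the weight matrix of the desired cylinder, cut open.

Finding matrices with $A_j=CE^{j-1}B$ from a shift-invariant cone is a standard device in the theory of positive linear systems \cite{omk,benvenuti-farina}, where only the entries need be nonnegative. Passing between cylindrical and planar networks by cutting is also familiar; see, for example, \cite{pylyavskyy}. What we add is the choice of cone, together with Lemma~\ref{lem:generators}, which controls all minors of the coefficients.

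Section~\ref{sec:background} fixes conventions and proves the two classical facts about finite matrices that we need. In Section~\ref{sec:rolling} we deduce Theorem~\ref{thm:main} from Proposition~\ref{prp:main}, which is illustrated in Section~\ref{sec:example} and proved in Section~\ref{sec:proof}. Section~\ref{sec:criterion} records a finite criterion for total nonnegativity that results from the proof.

\section{Background}\label{sec:background}

\subsection{Totally Nonnegative Matrices}

Total nonnegativity is preserved by passing to submatrices, taking entrywise limits, inserting zero rows or columns, and scaling rows or columns by positive numbers. It is also preserved by adding a column to an adjacent column, since each new minor is an old minor or a sum of two old minors. We allow matrices with no rows or no columns.

When a matrix $Z$ is understood, $[J]_I$ denotes its minor with row set $I$ and column set $J$. We write $[S,p,q]_I$ for $[S\cup\{p,q\}]_I$, and so on. If $p<q<r$ lie outside $S$, and $I'\subset I$ have sizes $|S|+1$ and $|S|+2$, then the three-term Pl\"ucker relation reads
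\begin{equation}\label{eq:plucker}
[S,p,r]_I\,[S,q]_{I'}=[S,q,r]_I\,[S,p]_{I'}+[S,p,q]_I\,[S,r]_{I'}.
\end{equation}
To see this, restrict to the rows $I$ and list the columns in $S$ first, which changes all three terms by the same sign. If those columns are dependent, every term vanishes. Otherwise the quotient by their span is a plane. Cramer's rule gives a linear relation among the columns $p,q,r$ in this plane, and applying the linear functional $[S,\,\cdot\,]_{I'}$ to it gives \eqref{eq:plucker}.

\subsection{Whitney's Reduction}

The next lemma is a form of Whitney's reduction theorem \cite{whitney}; see also \cite{pinkus}. We include a proof along classical lines.

\begin{dfn}
Let $a=(a_1,\ldots,a_q)$ be a nonnegative row vector. Define $H_a$ to be the matrix with the following rows, in order of increasing $j$:
\begin{itemize}
\item the unit vector $e_j$, for each $j$ with $a_1=\cdots=a_j=0$;
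\item the truncation $(a_1,\ldots,a_j,0,\ldots,0)$, for each $j$ with $a_j>0$.
\end{itemize}
\end{dfn}

The rows of $H_a$ end in distinct columns, so they are linearly independent. Prefixing zeros to $a$ replaces $H_a$ by the block-diagonal matrix $\Id\oplus H_a$.

\begin{lem}[Whitney]\label{lem:whitney}
Let $a$ be a nonnegative row vector and $X$ a finite matrix of the same width. Then $\stack{X}{a}$ is TN if and only if $X=YH_a$ for some TN matrix $Y$.
\end{lem}

\begin{proof}
The case $a=0$ is trivial. If $a_i>0=a_j$ with $i<j$, then each condition forces column $j$ of $X$ to vanish: the first by the $2\times2$ minors in columns $i,j$, and the second because column $j$ of $H_a$ is zero. After deleting such columns and rescaling the others, we may assume $a=(0,\ldots,0,1,\ldots,1)$, with ones in columns $\ell,\ldots,q$.

Subtract column $j+1$ from column $j$ for $j=\ell,\ldots,q-1$ in turn. These steps take $H_a$ to $\Id$ and $a$ to $e_q$. They therefore take $\stack{X}{a}$ to $\stack{Y}{e_q}$ with $Y=XH_a^{-1}$, and this matrix is TN exactly when $Y$ is. Undoing a step preserves total nonnegativity, so it remains to show that performing one does.

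Let $Z$ be TN with last row $(0,\ldots,0,1,\ldots,1)$, the first one being in column $j<q$. The step changes only the minors that use column $j$ but not column $j+1$. So we must show
\begin{equation}\label{eq:step}
[S,j]_I\geq[S,j+1]_I\qquad\text{whenever } j,j+1\notin S\text{ and }|I|=|S|+1.
\end{equation}
We induct on the number of elements of $S$ greater than $j+1$.

Suppose there are none, and let $z$ be the index of the last row. If $z\in I$, both sides of \eqref{eq:step} equal $[S]_{I\setminus\{z\}}$. If $z\notin I$, expansion along row $z$ gives
\[[S,j]_I-[S,j+1]_I=[S,j,j+1]_{I\cup\{z\}}\geq0.\]

Now suppose $S=S'\sqcup\{r\}$ with $r>j+1$. We may assume $[S,j+1]_I>0$. The columns $S'\cup\{j+1\}$ are then independent on the rows $I$, so $[S',j+1]_{I'}>0$ for some $I'\subset I$. By \eqref{eq:plucker} for the columns $j<j+1<r$, and then by induction,
\[
[S,j]_I\,[S',j+1]_{I'}\;\geq\;[S,j+1]_I\,[S',j]_{I'}\;\geq\;[S,j+1]_I\,[S',j+1]_{I'}.
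\]
Dividing by $[S',j+1]_{I'}$ gives \eqref{eq:step}.
\end{proof}

\subsection{Planar and Cylindrical Networks}

All of our networks are finite acyclic digraphs with nonnegative edge weights. The weight of a path is the product of the weights of its edges.

\begin{dfn}
A \textit{planar network} is embedded in a rectangle, with its sources on the left side and its sinks on the right side, both numbered downward. Entry $(i,j)$ of its \textit{weight matrix} is the total weight of the paths from source $i$ to sink $j$.
\end{dfn}

\begin{dfn}
A \textit{cylindrical network} is embedded in a cylinder, with sources $v_1,\ldots,v_n$ around one boundary circle and sinks $w_1,\ldots,w_m$ around the other, numbered in the same direction. A line $\mathfrak h$ avoiding the vertices joins the gap between $v_n$ and $v_1$ to the gap between $w_m$ and $w_1$. The \textit{rotor} of a path is its signed number of crossings of $\mathfrak h$, where the direction of increasing labels is positive. Let $W_r$ be the $n\times m$ matrix whose $(i,j)$ entry is the total weight of the paths from $v_i$ to $w_j$ with rotor $r$. The \textit{weight matrix} has $W_{q-p}$ in block position $(p,q)$.
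\end{dfn}

Brenti's theorem follows quickly from Lemma~\ref{lem:whitney}.

\begin{cor}[Brenti \cite{brenti}]\label{cor:brenti}
Every finite TN matrix is the weight matrix of a planar network.
\end{cor}

\begin{proof}
We induct on the number of rows, using isolated sinks when there are none. Write the matrix as $\stack{YH_a}{a}$ with $Y$ TN, and take a network for $Y$. Its sinks correspond to the rows of $H_a$; call $z_j$ the one whose row ends in column $j$. Place new sinks $1,\ldots,q$ further to the right. Join each $z_j$ to sink $j$ by an edge of weight $a_j$, or of weight $1$ if $a_j=0$. For consecutive elements $i<j$ of the support of $a$, add an upward edge $z_j\to z_i$ of weight $1$. This planar network has weight matrix $YH_a$. Finally, add a source at the bottom and, if $a\neq0$, join it to the lowest $z_j$ by an edge of weight $1$.
\end{proof}

\section{Main Result}

\subsection{Rolling Up a Planar Network}\label{sec:rolling}

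The following proposition packs all of $M$ into one finite TN matrix. We first show that it implies the theorem.

\begin{prp}\label{prp:main}
Suppose $M=T(A_0,\ldots,A_d)$ is TN, with blocks of size $n\times m$. Then for some $k\leq dm$ there is a $(k+n)\times(m+k)$ TN matrix
\[
\Sigma=\begin{bmatrix}B&E\\A_0&C\end{bmatrix}
\]
such that $E^d=0$ and $A_j=CE^{j-1}B$ for all $j\geq1$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prp:main}]
By Corollary~\ref{cor:brenti}, $\Sigma$ is the weight matrix of a planar network. Delete its edges of weight zero. Reading downward, name the sources $x_1,\ldots,x_k,v_1,\ldots,v_n$ and the sinks $w_1,\ldots,w_m,y_1,\ldots,y_k$. Deform the drawing so that the $x_i$ slide around the upper left corner onto the top side, and the $y_i$ slide around the lower right corner onto the bottom side. On both sides the indices now read $k,\ldots,1$ from left to right.
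\begin{center}
\begin{tikzpicture}[scale=.85,>=stealth]
\draw[fill=black!7] (0,0) rectangle (6,2.6);
\node at (3,1.3) {network for $\Sigma$};
\draw[dashed] (0,3.5)--(6,3.5) node[right] {$\mathfrak h$};
\draw[dashed] (0,-.9)--(6,-.9) node[right] {$\mathfrak h$};
\foreach \x/\lab in {2/k,4/1}{
  \fill (\x,2.6) circle (2pt) node[above left] {$x_{\lab}$};
  \fill (\x,0) circle (2pt) node[below left] {$y_{\lab}$};
  \draw[->,thick] (\x,3.5)--(\x,2.7);
  \draw[->,thick] (\x,0)--(\x,-.9);
}
\node at (2.7,3.05) {$\cdots$};
\node at (2.7,-.45) {$\cdots$};
\fill (0,2.1) circle (2pt) node[left] {$v_1$};
\fill (0,.5) circle (2pt) node[left] {$v_n$};
\fill (6,2.1) circle (2pt) node[right] {$w_1$};
\fill (6,.5) circle (2pt) node[right] {$w_m$};
\node at (-.4,1.4) {$\vdots$};
\node at (6.4,1.4) {$\vdots$};
\end{tikzpicture}
\end{center}
Lay the rectangle on the front of a cylinder, and join each $y_i$ to $x_i$ by an edge of weight $1$ around the back. These $k$ edges are disjoint. Let $\mathfrak h$ run along the back, so that each of them crosses it once, positively.

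A directed cycle would have to use the new edges, and would give a positive diagonal entry in a power of $E$. Since $E$ is nilpotent, the graph is acyclic. It is thus a cylindrical network with sources $v_i$ and sinks $w_j$.

The paths of rotor $0$ stay in the rectangle, so $W_0=A_0$. A path of rotor $r\geq1$ crosses the rectangle once from a $v$ to a $y$, then $r-1$ times from an $x$ to a $y$, and finally from an $x$ to a $w$. Hence $W_r=CE^{r-1}B=A_r$. No path has negative rotor, so the weight matrix is $M$.
\end{proof}

\begin{rmk}
The theorem also covers singly or doubly infinite block-Toeplitz matrices with blocks $A_{-e},\ldots,A_d$ on both sides of the diagonal. Such a matrix contains $T(A_{-e},\ldots,A_d)$ as a submatrix. Take a network for this submatrix and, keeping $\mathfrak h$ fixed, give its sink end $e$ full turns in the negative direction. This lowers every rotor by $e$, as required.
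\end{rmk}

\subsection{An Example of Proposition~\ref{prp:main}}\label{sec:example}

Let $M=T(1,2,1)$, and place a row $(u_1,u_2,0,\ldots)$ on top of it. The leading $s\times s$ minor of the result is $su_1-(s-1)u_2$. Letting $s\to\infty$, we see that total nonnegativity requires $0\leq u_2\leq u_1$. This cone is generated by the rows of $U=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. Place both rows on top of $M$ and separate the first column:
\[
\begin{bmatrix}U\\M\end{bmatrix}=
\left[\begin{array}{c|cccc}
1&0&0&0&\cdots\\
1&1&0&0&\cdots\\
1&2&1&0&\cdots\\\hline
0&1&2&1&\cdots\\
0&0&1&2&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{array}\right].
\]
The lower right block is $M$ again. The rows above it begin with $(0,0)$, $(1,0)$, and $(2,1)$, and these lie in the same cone. Their coordinates with respect to the rows of $U$ are $(0,0)$, $(1,0)$, and $(1,1)$. Writing the coordinates beside the first column gives the TN matrix
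\[
\Sigma=\left[\begin{array}{c|cc}1&0&0\\1&1&0\\\hline1&1&1\end{array}\right]
=\begin{bmatrix}B&E\\A_0&C\end{bmatrix}.
\]
As desired, $CB=2$, $CEB=1$, and $E^2=0$.

\subsection{The Proof of Proposition~\ref{prp:main}}\label{sec:proof}

Lemma~\ref{lem:whitney} describes what can be placed on top of one row. Iterating it describes what can be placed on top of any finite TN matrix. The essential point is that the matrix $V$ below does not depend on $P$ and $Q$.

\begin{lem}\label{lem:generators}
For every finite TN matrix $F$ there is a nonnegative matrix $V$ with linearly independent rows such that, for all finite $P$ and $Q$ of compatible sizes,
\[
\begin{bmatrix}P&Q\\0&F\end{bmatrix}\text{ is TN}
\quad\Longleftrightarrow\quad
Q=YV\text{ for some $Y$ such that }\begin{bmatrix}P&Y\end{bmatrix}\text{ is TN}.
\]
\end{lem}

\begin{proof}
If $F$ has no rows, take $V=\Id$. Otherwise use Lemma~\ref{lem:whitney} to write $F=\stack{F'H_a}{a}$ with $F'$ TN. Now apply the same lemma to the block matrix on the left, whose last row is $(0,a)$. We have $H_{(0,a)}=\Id\oplus H_a$, and $F'H_a$ determines $F'$ because $H_a$ has independent rows. So the block matrix is TN if and only if
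\[
Q=Q'H_a\text{ for some $Q'$ such that }\begin{bmatrix}P&Q'\\0&F'\end{bmatrix}\text{ is TN}.
\]
By induction on the number of rows, the lemma holds for $F'$ with some matrix $V'$. Then it holds for $F$ with $V=V'H_a$.
\end{proof}

In what follows, a matrix placed above a wider one is padded with zeros on the right.

\begin{proof}[Proof of Proposition~\ref{prp:main}]
For $s\geq d$, let $M_s$ consist of the first $s$ block rows and first $s$ block columns of $M$. Let $V_s$ be given by Lemma~\ref{lem:generators} for $F=M_s$. Keep only the rows of $V_s$ that vanish beyond column $dm$, regard them as vectors of length $dm$, and scale each to have sum $1$. Call the resulting matrix $U_s$. Its rows are independent, so there are at most $dm$ of them. It has two properties:
\begin{enumerate}
\item[(i)] The matrix $\stack{U_s}{M_s}$ is TN.
\item[(ii)] If $Q$ has $dm$ columns and $\left[\begin{smallmatrix}P&Q\\0&M_s\end{smallmatrix}\right]$ is TN, then $Q=Y_sU_s$ for some $Y_s$ such that $\begin{bmatrix}P&Y_s\end{bmatrix}$ is TN.
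\end{enumerate}
For (i), take $P$ empty and $Y=\Id$ in the lemma. For (ii), the lemma writes the padded matrix $Q$ as $YV_s$. Both factors are nonnegative, so the columns of $Y$ that multiply discarded rows of $V_s$ are zero. Delete these columns and rescale the others to get $Y_s$.

The entries of $U_s$ lie in $[0,1]$. Along a subsequence, therefore, the $U_s$ have a common number $k\leq dm$ of rows and converge to a matrix $U$ with all row sums $1$. Each minor of $\stack{U}{M}$ is a limit of minors of the matrices in (i), so $\stack{U}{M}$ is TN. Split $U=\begin{bmatrix}B_1&\cdots&B_d\end{bmatrix}$ into blocks of width $m$. Because $M$ is block-Toeplitz,
\[
\begin{bmatrix}U\\M\end{bmatrix}=\begin{bmatrix}P&Q\\0&M\end{bmatrix},
\qquad\text{where}\quad
P=\begin{bmatrix}B_1\\A_0\end{bmatrix},\quad
Q=\begin{bmatrix}B_2&\cdots&B_d&0\\A_1&\cdots&A_{d-1}&A_d\end{bmatrix}.
\]
Thus (ii) applies to this $P$ and $Q$ for every $s$. The matrix $Y_s$ is nonnegative, and it has the same row sums as $Q$ because the rows of $U_s$ sum to $1$. Along a further subsequence, $Y_s$ converges to a matrix $\stack{E}{C}$, with $E$ of size $k\times k$. Put $B=B_1$. In the limit,
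\[
\Sigma=\begin{bmatrix}B&E\\A_0&C\end{bmatrix}\text{ is TN}
\qquad\text{and}\qquad
Q=\begin{bmatrix}E\\C\end{bmatrix}U.
\]
With $B_{d+1}=0$, the last equation says that $B_{j+1}=EB_j$ and $A_j=CB_j$ for $1\leq j\leq d$. Hence $A_j=CE^{j-1}B$ for these $j$, and $E^dU=0$. Taking row sums shows that the nonnegative matrix $E^d$ is zero. In particular, $A_j=0=CE^{j-1}B$ for $j>d$ as well.
\end{proof}

\section{A Finite Criterion}\label{sec:criterion}

The total nonnegativity of $M$ consists of infinitely many inequalities. Our proof shows that they can always be certified by one finite matrix, whose size is bounded in terms of $n$, $m$, and $d$.

\begin{cor}
For $M=T(A_0,\ldots,A_d)$ with $n\times m$ blocks, the following are equivalent:
\begin{enumerate}
\item $M$ is TN;
\item there is a TN matrix $\left[\begin{smallmatrix}B&E\\A_0&C\end{smallmatrix}\right]$, with $E$ square of size at most $dm$, such that $E^d=0$ and $A_j=CE^{j-1}B$ for $1\leq j\leq d$;
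\item $M$ is the weight matrix of a cylindrical network that crosses $\mathfrak h$ at most $dm$ times, always positively;
\item $M$ is the weight matrix of a cylindrical network.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition~\ref{prp:main} gives $(1)\Rightarrow(2)$, the construction of Section~\ref{sec:rolling} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(4)$ is trivial. The implication $(4)\Rightarrow(1)$ is the known converse of Theorem~\ref{thm:main}; see \cite{lam-pylyavskyy,angarone}. Indeed, lift the network to the universal cover of the cylinder. Each finite submatrix of $M$ is the weight matrix of a finite planar piece of the lift, and the weight matrix of a planar network with nonnegative weights is TN by the Gessel-Lindstr\"om-Viennot lemma \cite{lindstrom,gessel-viennot}.
\end{proof}

\end{document}
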